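# Exact criteria for the peaks of the invariant density in discrete non-linear population dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The invariant density of a chaotic single-humped population model has peaks along the orbit of the critical point. We determine when they have the expected order, which is $-1/2$ for the logistic map. For S-unimodal maps of critical order $\ell$, we give necessary and sufficient conditions for three properties: regular variation of the first peak, an exact power law at all peaks, and the bound $\mu(A)\le C|A|^{1/\ell}$ for the invariant measure. The last criterion replaces the sufficient condition of Nowicki and van Strien by an exact one. Logistic examples show that the three properties differ and that the order $-1/2$ can fail.

**Keywords:** logistic map, invariant density, summability conditions, closest precritical points, immigration.

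## 1. Introduction

We study population models $x_{n+1}=\phi(x_n)$ in which $\phi$ has a single maximum $c$, of order $\ell$. The main example is the logistic map $\phi(x)=rx(1-x)$, with $\ell=2$. Write $\phi_n$ for the $n$-th iterate, and put
$$\alpha_n=\phi_n(c),\qquad D_n=|\phi_n'(\alpha_1)|,\qquad p=\ell/(\ell-1).$$
Grosjean and Huillet [5] observed that an invariant density of the logistic map diverges at every $\alpha_n$, $n\ge1$. They stated that the divergence has order $-1/2$, arguing at one parameter with a finite critical orbit. They also transferred invariant densities to the model with immigration. We find the exact range of validity of this power law, formulated for the mass of the peaks.

Expansions of the density into square-root peaks are known for Misiurewicz maps [14] and for Collet–Eckmann maps with slow recurrence [1]. Nowicki and van Strien [10] proved that
$$\sum_n D_n^{-1/\ell}<\infty \tag{NS}$$
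gives an absolutely continuous invariant probability (acip) $\mu$ with $\mu(A)\le C|A|^{1/\ell}$; see also [9]. This bound says that the density is in weak $L^p$. Bruin, Rivera-Letelier, Shen and van Strien [3] obtained an acip from $D_n\to\infty$ alone, with density in $L^q$ for all $q<p$; see also [12]. All these conditions are sufficient ones. We prove equivalences, in which (NS) splits into two weaker conditions. One is summability with exponent $1/(\ell-1)$. The other involves only the closest preimages of $c$.

The paper is arranged as follows.

Section 2 states the main result and splits the density into a regular part and a folded part.

Section 3 shows that regular variation of the first peak forces $D_n\to\infty$.

Section 4 proves the converse, and decides when the density is finite at $c$.

Section 5 treats the other peaks and the weak $L^p$ bound.

Section 6 constructs logistic models that separate the three criteria, without and with immigration.

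## 2. Single-humped maps and their inverse branches

### 2.1. Setting and main result

Let $\phi$ be a $C^3$ map of a compact interval $I$ into itself, with a unique critical point $c$, an interior maximum. We assume that:

- $\phi(\partial I)\subset\partial I$ and $\alpha_1\notin\partial I$;
- the Schwarzian derivative is negative away from $c$;
- $\phi(x)=\alpha_1-|\varphi(x)|^\ell$ near $c$, with $\ell>1$ and $\varphi$ a local $C^3$ diffeomorphism;
- all periodic points are hyperbolic repelling.

For logistic maps with $r<4$, the last assumption loses nothing. If there is an attracting or neutral cycle, then there is no acip and $D_n\not\to\infty$.

A point $z\ne c$ is a *closest precritical point* if, for some $S=S(z)\ge1$, the map $\phi_S$ is monotone between $c$ and $z$ and $\phi_S(z)=c$. Each $S$ gives at most two such points. Let $\mathcal Z$ be the set of them, and put
$$\sigma(z)=|\phi_{S(z)}'(z)|^{-1},\qquad \Sigma=\sum_{z\in\mathcal Z}\sigma(z).$$
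If an acip $\mu$ exists, let $f$ be its density and $M(\delta)=\mu([\alpha_1-\delta^\ell,\alpha_1])$.

**Theorem 1.**

**(A)** There is an acip with $\lim_{\delta\to0}M(t\delta)/M(\delta)=t$ for all $t>0$ if and only if $D_n\to\infty$.

**(B)** There is an acip for which $\gamma=\lim_{\delta\to0}M(\delta)/\delta$ exists in $(0,\infty)$ if and only if $D_n\to\infty$ and $\Sigma<\infty$. In that case, for every $x$,
$$\lim_{\epsilon\to0}\frac{\mu([x-\epsilon,x+\epsilon])}{\epsilon^{1/\ell}}=\gamma\sum_{n\ge0:\ \alpha_{n+1}=x}D_n^{-1/\ell}. \tag{1}$$
If $D_n\to\infty$ and $\Sigma=\infty$, this limit is infinite at every $\alpha_n$, $n\ge1$.

**(C)** There is an acip with $\mu(A)\le C|A|^{1/\ell}$ for all Borel sets $A$ if and only if
$$\sum_n D_n^{-1/(\ell-1)}<\infty\quad\text{and}\quad\Sigma<\infty .$$
In that case, if the critical orbit is infinite,
$$\lim_{t\to\infty}t^p\,|\{f>t\}|=(\gamma/\ell)^p\sum_{n\ge0}D_n^{-1/(\ell-1)}. \tag{2}$$

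Put $\|x\|=(\alpha_1-\phi(x))^{1/\ell}$ and $B_\delta=\{x:\|x\|<\delta\}$. Then $M(\delta)=\mu(B_\delta)$ and $|\phi'(x)|\asymp\|x\|^{\ell-1}$. After an affine change of variable, $|\varphi'(c)|=1$, so that $\|x\|\sim|x-c|$ near $c$. Constants $C$ may depend on $\phi$.

### 2.2. Known facts

**(F1)** There is no interval on which all iterates are monotone, and the maximal length of an interval of monotonicity of $\phi_n$ tends to $0$. For an interval $T$, the lengths of the components of $\phi_n^{-1}(T)$ tend to $0$ with $|T|$, uniformly in $n$. Every interior point of $I$ enters the invariant interval $[\alpha_2,\alpha_1]$. See [7].

**(F2)** An acip is unique, ergodic and of positive entropy [2]. Its density is therefore bounded below by a positive constant on some open interval [4], [6]. By (F1) and invariance, the same holds near $c$. Thus $M(\delta)\ge\delta/C$ for small $\delta$.

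**(F3)** If $D_n\to\infty$, there is an acip, and $f\in L^q$ for all $q<p$. Moreover, for each $R>1$ and all small $\delta$, every component of $\phi_n^{-1}(B_{R\delta})$, $n\ge0$, within distance $\delta^\ell$ of $\alpha_1$ has length less than $\delta^\ell$. See [3].

**(F4)** If $D_n\to\infty$, then for each $\beta>0$ there are $\rho,C>0$ such that all components of $\phi_n^{-1}(T)$ have length at most $Cn^{-\beta}$, for $n\ge1$ and intervals with $|T|\le\rho$. This is [12, Theorem A] combined with (F3).

### 2.3. Regular and folded parts of the density

A *branch of order $n$* on an open interval $T\subset\operatorname{int}I$ is a diffeomorphism $\psi:T\to\psi(T)$ with $\phi_n\circ\psi=\mathrm{id}$. Distinct branches of the same order have disjoint images. We write $\psi^*u=(u\circ\psi)|\psi'|$.

By the Schwarzian condition, $|\psi'|^{-1/2}$ is concave. Hence $g=|\psi'|$ satisfies
$$g(x)\le(1+|x-y|/d)^2g(y), \tag{3}$$
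where $d$ is the length of the component of $T\setminus\{x\}$ not containing $y$. Let $\mathcal K(T)$ be the convex cone of functions $g\ge0$ satisfying (3). Such cones go back to [8], [6]. By (3), $\mathcal K(T)$ is closed in $L^1(T)$, its elements are continuous, and
$$g(x)\le\big(|T|/\operatorname{dist}(x,\partial T)\big)^2\inf_Tg. \tag{4}$$

An interval $P$ is *$\tau$-inside* $Q$ if both components of $Q\setminus P$ have length at least $\tau|P|$. By (3), a branch on $Q$ preserves this relation, with $\tau$ replaced by $\tau(2+1/\tau)^{-2}$. We say *well inside* when $\tau$ is bounded below by a positive constant.

Let $\xi_\pm$ be the two inverses of $\phi$. A branch $\psi$ whose image lies below $\alpha_1$ has two continuations $\xi_\pm\circ\psi$. Other branches have none. Call $n\ge1$ a *folding time* of $T$ if some branch of order $n-1$ on $T$ has $\alpha_1$ in its image. This branch is unique, and we denote it by $\psi_n$. It satisfies $\psi_n(\alpha_n)=\alpha_1$.

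If $\alpha_n\in T$ with $n\ge1$, pull $T$ back along $\alpha_n,\alpha_{n-1},\dots,\alpha_1$ until the image first contains $\alpha_1$. This gives a folding time $l\le n$, which we call the *first fold*. With $m=n-l$ and $\psi=\psi_l$,
$$\psi(\alpha_l)=\alpha_1,\qquad\psi(\alpha_n)=\alpha_{m+1},\qquad D_{n-1}=D_m/|\psi'(\alpha_n)|. \tag{5}$$

**Proposition 1.** If an acip exists, there is $f_T\in\mathcal K(T)$ such that, almost everywhere on $T$,
$$f=f_T+\sum_{n\text{ folding}}\psi_n^*f. \tag{6}$$
If $T'\subset T$, then $f_{T'}-f_T\in\mathcal K(T')$.

*Proof.* Let $f_T^N$ be the sum of $\psi^*f$ over all branches of order $N$. The Perron–Frobenius equation gives, by induction, $f=f_T^N+\sum_{n\le N}\psi_n^*f$. So $f_T^N$ decreases to a limit $f_T$ satisfying (6).

Replacing $f$ by a continuous $u\ge0$ changes $f_T^N$ by at most $\|f-u\|_{L^1}$ in $L^1(T)$. Replacing each $u\circ\psi$ by one of its values then changes it by $o(1)$ as $N\to\infty$, by (F1). The result lies in $\mathcal K(T)$, so $f_T\in\mathcal K(T)$. The same argument applies to $f_{T'}^N-f_T^N$, which is the sum over the branches on $T'$ that do not extend to $T$. ∎

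## 3. From the first peak to the critical orbit

**Proposition 2.** If $M(t\delta)/M(\delta)\to t$ for all $t>0$, then $D_n\to\infty$.

*Proof.* We first treat close returns. Let $n\ge1$, and suppose $\delta=\|\alpha_n\|$ is small. Let $T$ have centre $\alpha_n$ and radius $\delta/3$. As $M$ is monotone, the assumed convergence is uniform for $t\le2$. So, uniformly over intervals $J\subset T$,
$$\mu(J)\le(|J|/\delta+o(1))M(\delta). \tag{7}$$

Take the first fold (5) and fix $\eta\in(0,1/3)$. Since $\psi(\alpha_n)\le\alpha_1$, there is an interval $J\subset T$ of length $\eta\delta$, with endpoint $\alpha_l$, whose image has the form $\psi(J)=(\alpha_1-w^\ell,\alpha_1)$. By (4) and (5),
$$w^\ell\ge\tfrac14\eta\delta|\psi'(\alpha_n)|\ge C^{-1}\eta\,\delta^\ell D_m/D_n .$$
Invariance gives $M(w)\le\mu(J)$, so (7) gives $w\le2\eta\delta$ for small $\delta$. Therefore $D_n\ge C^{-1}\eta^{1-\ell}D_m$.

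If $m\ge1$, apply (7) to the interval between $\alpha_l$ and $\alpha_n$. This gives $M(\|\alpha_m\|)\le(1/3+o(1))M(\delta)$, hence $\|\alpha_m\|<\delta$. Since $D_0=1$ and $\eta$ is arbitrary, induction on $n$ shows that for each $K\ge1$ there is $\epsilon_K>0$ with
$$n\ge1,\ \|\alpha_n\|<\epsilon_K\ \Longrightarrow\ D_n\ge K. \tag{8}$$

Now let $n$ be arbitrary. Take $T$ centred at $\alpha_n$, of a fixed length so small that all its branches have images shorter than $\epsilon_K^\ell$. Take the first fold again.

- If $m=0$, then $D_{n-1}\ge|T|/(4|\psi(T)|)$. This is bounded below, and it tends to infinity with $n$ by (F1).
- If $m\ge1$, then $\|\alpha_m\|<\epsilon_K$. By (4), (5) and (8), $D_{n-1}\ge D_mD_{l-1}/4\ge KD_{l-1}/4$, with $l<n$.

With $K=4$, induction gives $d=\inf_n D_n>0$. For any $K$ we then get $\liminf D_n\ge Kd/4$. ∎

## 4. The case $D_n\to\infty$

In this section we assume $D_n\to\infty$.

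### 4.1. Folding times at small scales

The tools of this subsection are adapted from [11], [3], [12], [13]. We prove the versions that we need.

Let $\omega(\delta)$ be the supremum of $|W|^{1/\ell}/\delta$ over all components $W\ni\alpha_1$ of the sets $\phi_n^{-1}(B_\delta)$, $n\ge0$, with $\sup\emptyset=0$. By (F3), $\omega(\delta)\to0$ as $\delta\to0$. For $n\ge1$, a component of $\phi_n^{-1}(B_\delta)$ containing $c$ lies in $B_{\delta\omega(\delta)}$.

**Proposition 3.** For large $j$ there is $\delta_j\in[4^{-j},2\cdot4^{-j}]$ such that $V_j=B_{\delta_j}$ satisfies
$$\phi_n(\partial V_j)\cap B_{2\delta_j}=\emptyset\qquad(n\ge1). \tag{9}$$
Put $\omega_j=\omega(\delta_j)$. If $\sum D_n^{-1/(\ell-1)}<\infty$, then $\sum\omega_j^p<\infty$.

*Proof.* By (F3), for fixed $R$ and small $\delta$, a component of $\phi_n^{-1}(B_{R\delta})$, $n\ge1$, that meets $B_\delta$ lies in $B_{2\delta}$.

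Let $\delta=4^{-j}$ and $E_N=\bigcup_{n=1}^N\phi_n^{-1}(B_{4\delta})$. We claim that each component $J$ of $E_N$ is mapped into $B_{8\delta}$ by some $\phi_n$, $n\ge1$. Take the least $n\ge1$ for which $\phi_n(J)$ meets $B_{4\delta}$. Then $\phi_n(J)\subset B_{4\delta}\cup E_{N-n}$. By induction on $N$ and the preceding paragraph, the components of $E_{N-n}$ meeting $B_{4\delta}$ lie in $B_{8\delta}$. This proves the claim.

Consequently the components of $E_N$ meeting $B_\delta$ lie in $B_{2\delta}$. The component of $B_\delta\cup\bigcup_NE_N$ containing $c$ is the required $V_j$.

For the last assertion, let $W\ni\alpha_1$ be a component of $\phi_{n-1}^{-1}(B_\delta)$. Take the first fold (5) for $T=B_{2\delta}$. If $m=0$, then (4) gives
$$|W|\le C\delta/D_{n-1}\le C\delta\|\alpha_n\|^{\ell-1}/D_n.$$
If $m\ge1$, then $\phi_{m-1}(W)\subset B_{\delta'}$ with $\delta'=2\delta\omega(2\delta)$. So $|W|^{1/\ell}\le\delta'\omega(\delta')\le\frac12\delta\omega(2\delta)$ for small $\delta$. Hence
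$$\omega(\delta)^p\le C\sum_{n:\ \|\alpha_n\|<\delta}\frac{\|\alpha_n\|}{\delta}D_n^{-1/(\ell-1)}+\tfrac12\omega(2\delta)^p .$$
Sum over dyadic $\delta$, and use $\omega_j\le2\omega(2\cdot4^{-j})$. ∎

From now on $j$ is large. Consider the folding times $n$ of $V_j$ with $\alpha_n\notin V_{j+1}$ and $\psi_n(c)<\alpha_1$. For each of them, the point $z=\xi_+(\psi_n(c))$ belongs to $\mathcal Z$, with $S(z)=n$. Let $Z_j$ be the set of these points.

**Proposition 4.** There is $\theta<1$, independent of $j$, with the following properties.

(i) If $n_0<n_1<\cdots$ are the folding times of $V_j$, then $|\psi_{n_i}(V_j)|^{1/\ell}\le\theta^i\omega_j\delta_j$.

(ii) If $z,z'\in Z_j$ and $S(z)<S(z')$, then $\|z'\|\le\theta\|z\|$.

*Proof.* Let $n<n'$ be folding times of $V=V_j$. Then $\psi_{n'}(V)$ contains $\alpha_1$, and $P=\phi_{n-1}(\psi_{n'}(V))$ contains $\alpha_n\in V$. Since $\phi_{n'-n}(P)=V$, (9) shows that each $\phi_i(P)$, $0\le i\le n'-n$, is contained in $V$ or disjoint from it. In particular $P\subset V$ and $\psi_{n'}(V)=\psi_n(P)$.

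Let $s\ge1$ be least with $\phi_s(P)\subset V$. For $0\le i<s$, let $Q_i$ be the component of $\phi_{s-i}^{-1}(B_{2\delta_j})$ containing $\phi_i(P)$. By (9), $Q_0\subset V$, and $Q_i\cap V=\emptyset$ for $0<i<s$. There are two cases.

- If $c\notin Q_0$, then $\phi_s:Q_0\to B_{2\delta_j}$ is a diffeomorphism. So $P$ is well inside $Q_0$, hence well inside a component of $V\setminus\{c\}$.
- If $c\in Q_0$, then $P\subset B_{2\delta_j\omega(2\delta_j)}\subset V_{j+1}$.

In both cases $P$ is well inside $V$. So $\psi_{n'}(V)$ is well inside $\psi_n(V)$, which gives (i).

In (ii), take $n=S(z)$ and $n'=S(z')$. Only the first case occurs, because $\alpha_n\notin V_{j+1}$. Thus $\psi_n(P)$ is well inside an interval with endpoint $\psi_n(c)=\phi(z)$. As $\psi_n(P)\supset[\phi(z'),\alpha_1]$, (ii) follows. ∎

### 4.2. Regular variation of the first peak

Put $f_j=f_{V_j}$ and $G_j=f_j(c)$. By Proposition 1, $G_j$ is non-decreasing. Let $G\le\infty$ be its limit.

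**Proposition 5.** We have $G>0$. As $\delta\to0$, $M(\delta)/\delta\to2G$, and $M(t\delta)/M(\delta)\to t$ for all $t>0$. Moreover, for large $j$ and $s\le\delta_j$,
$$M(s)\le CG_j(s\delta_j)^{1/2}. \tag{10}$$

*Proof.* By (6) and Proposition 4(i), for $s\le\delta_j$,
$$0\le M(s)-\int_{B_s}f_j\le e_j:=\sum_{i\ge0}M(\theta^i\omega_j\delta_j). \tag{11}$$
Let $h_j=\sup_{s\le\delta_j}s^{-1/2}M(s)$. It is positive, and it is finite by (F3) and Hölder's inequality. Clearly $e_j\le C(\omega_j\delta_j)^{1/2}h_j$.

By (4), $f_j\le CM(\delta_j)/\delta_j$ on $V_{j+1}$. So for $k\ge1$ and $\delta_{j+k+1}<s\le\delta_{j+k}$,
$$s^{-1/2}M(s)\le C\big(2^{-k}+2^k\omega_j^{1/2}\big)h_j .$$
Fix $k$ large. The right side is then at most $h_j/2$ for all large $j$. Since $h_j$ is non-increasing, $h_{j+k}\le h_j/2$. The supremum defining $h_j$ may therefore be restricted to $[\delta_{j+k},\delta_j]$. This gives
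$$h_j\le C\delta_j^{-1/2}M(\delta_j),\qquad e_j\le C\omega_j^{1/2}M(\delta_j).$$

Put $U_j=M(\delta_j)/\delta_j$. By (4) and (11), $U_{j+1}\le CG_j+U_j/2$. As $G_j$ is non-decreasing, iteration gives $U_j\le2CG_j+o(1)$. By (F2), $U_j$ is bounded below. Hence $G>0$ and $U_j\le C'G_j$ for large $j$, which proves (10).

Finally, (3) gives $f_j=G_j(1+O(s/\delta_j))$ on $B_s$ for $s\le\delta_{j+1}$. So (11) becomes
$$M(s)=2sG_j\Big(1+O(s/\delta_j)+O\big(\omega_j^{1/2}\delta_j/s\big)\Big).$$
For $t<1$, apply this to $s$ and $ts$, choosing $j$ with $\delta_{j+k+1}<s\le\delta_{j+k}$. Let $s\to0$ and then $k\to\infty$. This gives both limits. The case $t>1$ follows by taking reciprocals. ∎

Propositions 2 and 5 prove (A).

### 4.3. The density at the critical point

**Proposition 6.** $G<\infty$ if and only if $\Sigma<\infty$.

The scale-by-scale count below is related to the one used in [13] for complex Poincaré series. There, all close returns of the critical point contribute. Here the increments of $G_j$ come only from the returns that fold over $c$.

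*Proof. Step 1: $G<\infty$ implies $\Sigma<\infty$.* Fix $i$ with $G_i>0$, so that $f_i\ge b>0$ on $V_{i+1}$. By (F1), all but finitely many $z\in\mathcal Z$ have two properties: $z\in V_{i+1}$, and the maximal interval of monotonicity of $\phi_{S(z)}$ around $z$ lies in $V_i$. Take a finite set $Z$ of such points. For large $J$, each $z\in Z$ has a branch $\chi_z:V_J\to V_i$ of order $S(z)$ with $\chi_z(c)=z$.

Consider the branches $\chi\circ\chi_z$ of a given large order, where $z\in Z$ and $\chi$ is a branch on $V_i$. They are all distinct. Otherwise there would be $z,z'\in Z$ with $k=S(z')-S(z)>0$, and a branch of order $k$ on $V_i$ sending $z$ to $z'$. Now $\phi_{S(z)}$ is monotone on $\phi_k([c,z'])=[\alpha_k,z]$, so this interval lies in $V_i$. The branch would send $\alpha_k$ to the critical point, which is impossible.

It follows that $f_J\ge\sum_{z\in Z}\chi_z^*f_i$. Evaluating at $c$ gives $G\ge b\sum_{z\in Z}\sigma(z)$, as required.

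*Step 2: a summable sequence of scale ratios.* Assume $\Sigma<\infty$. Put
$$Y_j=\{z\in\mathcal Z:\alpha_{S(z)}\in V_j\setminus V_{j+1}\},\qquad\beta_j=\sup_{z\in Y_j}\|z\|/\delta_j .$$
Then $Z_j\subset Y_j$ and $\beta_j\le\omega_j$. We show that $\sum\beta_j<\infty$.

Let $z\in Y_j$ and $n=S(z)$. Take the first fold (5) for the component $T$ of $V_{j-1}\setminus\{c\}$ containing $\alpha_n$. The branch $\psi$ extends smoothly to $c$, and it maps $[c,\alpha_n]$ onto $\phi_{m+1}([c,z])$.

If $m=0$, then (3) gives $|\psi'|\le C|\psi'(c)|$ on $[c,\alpha_n]$. Since $|\psi'(c)|=\sigma(z)|\phi'(z)|$, we get $\|z\|^\ell\le C\delta_j\sigma(z)\|z\|^{\ell-1}$. That is, $\|z\|/\delta_j\le C\sigma(z)$.

If $m\ge1$, then $\alpha_1\notin\phi_{m+1}([c,z])$. So $\alpha_n$ lies between $c$ and $\alpha_l$. Hence $z'=\phi_m(z)$ is a closest precritical point with $S(z')=l$, and $z'\in Y_{j-1}\cup Y_j$. Also $\phi(z')<\alpha_{m+1}<\alpha_1$, so $\phi_m([c,z])\subset B_{2\|z'\|}$. Therefore $\|z\|\le2\|z'\|\,\omega(2\|z'\|)$.

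For large $j$ the two cases give
$$\beta_j\le C\sum_{z\in Y_j}\sigma(z)+\tfrac14(\beta_{j-1}+\beta_j).$$
Summing over $j$ yields $\sum\beta_j<\infty$.

*Step 3: the increments of $G_j$.* Take a branch on $V_{j+1}$ that does not extend to $V_j$. It is obtained by continuing, at least once, the restriction to $V_{j+1}$ of a folding branch $\psi_n$ of $V_j$. So $\psi_n(V_{j+1})$ lies below $\alpha_1$, and $n=S(z)$ for some $z\in Z_j$.

By (4), $|\psi_n'|\le C\|z\|^\ell/\delta_j$ on $V_{j+1}$. Hence $\mu(\psi_n(V_{j+1}))\le M(C\|z\|)$. By invariance, this also bounds the total mass of the images of all its continuations of a given order. Applying (4) to $f_{j+1}-f_j\in\mathcal K(V_{j+1})$, we obtain
$$G_{j+1}-G_j\le\frac C{\delta_j}\int_{V_{j+1}}(f_{j+1}-f_j)\le\frac C{\delta_j}\sum_{z\in Z_j}M(C\|z\|). \tag{12}$$
This inequality does not use $\Sigma<\infty$.

For large $J$ and all small $s$, (10) gives $M(s)\le CG_J\big(s+(s\delta_J)^{1/2}\big)$; treat $s\ge\delta_J$ and $s<\delta_J$ separately. With (12) and Proposition 4(ii), this yields
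$$G_{j+1}-G_j\le CG_J\big(\beta_j+2^{j-J}\beta_j^{1/2}\big)\qquad(j<J).$$
Sum over $j_1\le j<J$. By Step 2, for a large fixed $j_1$ we get $G_J\le G_{j_1}+G_J/2$. Hence $G\le2G_{j_1}$. ∎

Propositions 2, 5 and 6 prove the equivalence in (B), with $\gamma=2G$. If $\Sigma=\infty$, then $M(\delta)/\delta\to\infty$. By invariance, the limit in (1) is then infinite at each $\alpha_n$.

## 5. The other peaks and the weak $L^p$ bound

### 5.1. Necessity in (C)

Suppose $\mu(A)\le C|A|^{1/\ell}$. If the critical orbit is finite, it ends on a repelling cycle and $D_n$ grows exponentially. Otherwise, put $s_N=\sum_{n\le N}D_n^{-1/(\ell-1)}$ and
$$A=\bigcup_{n=0}^N\phi_n\big((\alpha_1-\epsilon D_n^{-p},\alpha_1)\big).$$
As $\epsilon\to0$, the union becomes disjoint and $|A|\sim\epsilon s_N$. Invariance and (F2) give $\mu(A)\ge C^{-1}\epsilon^{1/\ell}s_N$. Hence $s_N\le C's_N^{1/\ell}$, and $s_N$ is bounded.

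In both cases $\sum D_n^{-1/(\ell-1)}<\infty$, so $D_n\to\infty$. Since $M(\delta)\le C\delta$, Propositions 5 and 6 give $\Sigma<\infty$.

### 5.2. Sufficiency and the limit formulas

Define $N_0(u)$, $N_1(u)$ and $N_2(u)$ as $\sup_A|A|^{-1/\ell}\int_A|u|$. Here $A$ runs, respectively, over the intervals $(\alpha_1-\epsilon,\alpha_1)$, over all intervals, and over all Borel sets of positive measure.

Let $\mathcal S$ be the linear span of the bounded functions and the one-sided peaks
$$|x-\alpha_n|^{-1/p}\,\mathbf 1_{\{\pm(x-\alpha_n)>0\}},\qquad n\ge1 .$$
For $i=1,2$, let $\mathcal S_i$ be its closure in the Banach space $\{u:N_i(u)<\infty\}$.

**Proposition 7.** If $D_n\to\infty$ and $\Sigma<\infty$, then $f\in\mathcal S_1$. If also $\sum D_n^{-1/(\ell-1)}<\infty$, then $f\in\mathcal S_2$.

*Proof.* Let $i=1$ in the first case and $i=2$ in the second. Put $L_j=\phi(V_{j+1}\setminus V_{j+2})$ and $L=\bigcup_{j\ge j_0}L_j$, with $j_0$ large. Note that $|L_j|\asymp\delta_j^\ell$. Functions on $L$ are extended by zero. By (6) and invariance, $f=g+\mathcal Tf$ on $L$, where on $L_j$
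$$g=\sum_\pm\xi_\pm^*f_j,\qquad\mathcal Tu=\sum_\pm\ \sum_{n\text{ folding for }V_j}(\psi_n\circ\xi_\pm)^*u .$$

We first show that $\mathcal T$ is a contraction. By (4) and Proposition 4(i), $|(\psi_{n_k}\circ\xi_\pm)'|\le C(\theta^k\omega_j)^\ell$ on $L_j$. So for a Borel set $A\subset L_j$, which must be an interval if $i=1$,
$$\int_A|\mathcal Tu|\le C\omega_jN_i(u)|A|^{1/\ell}. \tag{13}$$
Proposition 4(i) also gives $\int_{L_j}|\mathcal Tu|\le C\omega_j\delta_jN_0(u)$.

If $A$ is an interval, then $\sum_j|A\cap L_j|^{1/\ell}\le C|A|^{1/\ell}$, because the lengths $|L_j|$ decrease geometrically. For a Borel set $A$, Hölder's inequality gives
$$\sum_{j\ge j_0}\omega_j|A\cap L_j|^{1/\ell}\le\Big(\sum_{j\ge j_0}\omega_j^p\Big)^{1/p}|A|^{1/\ell}.$$
By $\omega_j\to0$ and Proposition 3, we can choose $j_0$ so that $\mathcal T$ has norm at most $1/2$ for both $N_0$ and $N_i$. Since $G<\infty$, we have $N_0(f)<\infty$. Thus $\mathcal T^kf\to0$ in $L^1$, and $f\mathbf 1_L=\sum_{k\ge0}\mathcal T^kg$.

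Next we show that this series converges in $\mathcal S_i$. For $k<j$, Proposition 1 and (4) give $0\le f_j-f_k\le C(G-G_k)$ on $V_{j+1}$. Since $f_k$ is continuous, $\sup_{V_{j+1}}|f_j-G|\to0$. So $g(x)\sim(2G/\ell)(\alpha_1-x)^{-1/p}$ as $x\uparrow\alpha_1$. As $g$ is bounded outside each neighbourhood of $\alpha_1$, we get $g\in\mathcal S_i$.

If $\chi$ is a branch defined near the closure of an interval $J$, then $u\mapsto\mathbf 1_J\chi^*u$ preserves $\mathcal S$, by Taylor's formula. The estimates above show that $\mathcal T$ is a limit, in operator norm, of finite sums of such maps. Hence $\mathcal T$ preserves $\mathcal S_i$, and $f\mathbf 1_L\in\mathcal S_i$.

Finally, let $T$ be a short interval centred at a point of $[\alpha_2,\alpha_1]$, and let $T'$ be its middle half. By (F1), each folding branch of $T$ satisfies $\psi_n^*f=\psi_n^*(f\mathbf 1_L)$. By (F4) and (4), $|\psi_n'|\le C_Tn^{-2\ell}$ on $T'$. So $N_i(\mathbf 1_{T'}\psi_n^*f)=O(n^{-2})$. Also $f_T$ is bounded on $T'$. By (6), $f\mathbf 1_{T'}\in\mathcal S_i$. Finitely many such $T'$ cover the support of $\mu$. ∎

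In particular $N_2(f)<\infty$ under the conditions of (C). This completes that equivalence.

*Proof of (1).* For $u\in\mathcal S$, let $\gamma_x^\pm(u)$ be the limit of $\epsilon^{-1/\ell}$ times the integral of $u$ over the interval between $x$ and $x\pm\epsilon$. These functionals are bounded by $N_1$, and they vanish unless $x\in\{\alpha_n:n\ge1\}$. So the limits exist on $\mathcal S_1$, with the same vanishing property.

Put $\gamma_x=\gamma_x^+(f)+\gamma_x^-(f)$. Then $\gamma_{\alpha_1}=\gamma$. For $x\ne\alpha_1$, invariance gives
$$\gamma_x=\sum_{\phi(y)=x}\gamma_y|\phi'(y)|^{-1/\ell}.$$
Only points $y=\alpha_n$, $n\ge1$, contribute. The unique solution of this recursion is (1). For a finite critical orbit, uniqueness uses that the final cycle is repelling. ∎

*Proof of (2).* For $u\in\mathcal S$, direct computation gives
$$\lim_{t\to\infty}t^p|\{|u|>t\}|=\ell^{-p}\sum_{x,\pm}|\gamma_x^\pm(u)|^p .$$
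We always have $t^p|\{|u|>t\}|\le N_2(u)^p$. So $u\mapsto(\gamma_x^\pm(u))_{x,\pm}$ is bounded from $N_2$ to the $p$-summable families. Also, for $0<\eta<1$,
$$|\{|u|>t\}|\le|\{|v|>(1-\eta)t\}|+\big(N_2(u-v)/(\eta t)\big)^p .$$
Hence the identity extends to $\mathcal S_2$. If the critical orbit is infinite, the one-sided form of the recursion shows that each peak of $f$ lies on one side only. Inserting (1) gives (2). ∎

Theorem 1 is proved.

## 6. Logistic models

### 6.1. Examples separating the criteria

**Theorem 2.** Each of the following occurs for some logistic map with $D_n\to\infty$.

(a) $\sum D_n^{-s}=\infty$ for every $s<1$, yet $\mu(A)\le C|A|^{1/2}$.

(b) The law (1) holds with $0<\gamma<\infty$, yet $f$ is not in weak $L^2$.

(c) $\sum D_n^{-s}<\infty$ for every $s>1/2$, yet the limit in (1) is infinite at every peak. In particular $f$ is not in weak $L^2$.

The change of variable $x\mapsto r(x-1/2)$ turns the logistic map into $\phi(x)=a-x^2$, with $a=r(r-2)/4$ and $c=0$. We take $a\in(1.9,2)$. Let $b=b(a)$ be the positive fixed point, and put
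$$\Delta_n=\phi_n'(\alpha_1),\qquad F_s(a)=\sum_{n\ge0}D_n^{-s}.$$

Call $a$ *admissible* if $\alpha_N=b$ for some $N$. The function $\alpha_4+b$ is positive at $1.9$ and negative at $2$, so an admissible $a_0$ exists. Fix $\eta\in(0,0.3)$ smaller than all $|\alpha_n(a_0)|$, $n\ge1$. Then $a_0$ satisfies, vacuously,
$$\Delta_n>0\quad\text{whenever } n\ge1\text{ and }|\alpha_n|\le\eta. \tag{P}$$

**Proposition 8.** There is an absolute constant $C_0$ with the following property. Let $a_*$ be admissible, $d\ge128$, $\iota=\pm1$ and $\epsilon>0$. Then there are an admissible $a$ with $|a-a_*|<\epsilon$ and an integer $n>1/\epsilon$ such that:

(i) $D_n\le16d$, and $F_s(a)\le(1+C_0d^{-s})F_s(a_*)+\epsilon$ for all $s\in[1/2,2]$;

(ii) if $\iota=1$ and $a_*$ satisfies (P), then so does $a$;

(iii) if $\iota=-1$, some $z\in\mathcal Z$ has $S(z)=n$ and $\sigma(z)\ge d^{-1/2}/16$.

*Proof. Step 1: branches.* Let $\xi(x)=\sqrt{a-x}$ and $K=(-1.1,1.1)$. The iterates of $\xi$ satisfy $\xi^k(K)\subset[0.3,1.8]$ for $k\ge1$, and $\xi^k(K)\subset[0.7,1.3]$ for $k\ge3$. On the last interval, $\xi$ is a decreasing contraction fixing $b$.

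Suppose $\alpha_N(a_*)=b(a_*)$. For $a$ near $a_*$, let $\zeta$ be the local inverse of $\phi_{N-1}$ near $b$ for which $\zeta(b)=a_*$ at $a=a_*$. For large $n$, $\chi_n=\zeta\circ\xi^{n-N}$ is a branch of order $n-1$ on $K$. The intervals $\chi_n([-b,1/2])$ shrink to $\zeta(b)$ from alternating sides.

Fix a large $m$ with $\chi_m(-b)<a$ at $a_*$, and put $t=\sqrt{a-\chi_m(-b)}$ for $a$ near $a_*$. Then $\phi_{m+1}(\pm t)=b$. We may take $t$ as small as we like, and we require $t<1/20$. Apply (3) to the branches $\phi_j\circ\chi_n$ on $K$. It follows that for $j<n$, the derivative of $\phi_j$ varies by a factor at most $2$ on $\chi_n([-t,t])$.

The equation $a=\zeta(b)$ implies the non-trivial polynomial equation $\alpha_N=\alpha_{N+1}$. So $a-\zeta(b)$ has a constant non-zero sign just to the right of $a_*$. Hence, for large $n$ of one parity, there is a parameter interval over which $a$ crosses $\chi_n([-1/2,1/2])$. On it, $\alpha_n$ takes all values in $[-1/2,1/2]$. These parameter intervals tend to $a_*$. Uniformly on them, $\Lambda=\Delta_{n-1}$ satisfies $n^{-1}\log|\Lambda|\to\log(2b(a_*))$.

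*Step 2: choice of the parameter.* For large $k$, choose such an $n$ with $n\log(2b(a_*))=2^{k-1}\log d+O(1)$. Then
$$|\Lambda|t=d^{\,2^{k-1}(1+o(1))}. \tag{14}$$
Put $u_i=-\Lambda\alpha_{in}$, so that $\Delta_n=2u_1$. Restrict to a parameter interval on which $e=\iota u_1$ goes from $d/8$ to $8d$ and stays between these values.

Call a parameter *trapped* if $\alpha_{in+1}\in\chi_n([-t,t])$ for $0\le i<k$. This is a closed condition. As long as these inclusions hold, the mean value theorem gives $u_{i+1}=u_1+\vartheta_iu_i^2$ with $\vartheta_i\in[1/2,2]$. Since $e\ge16$, we get $u_i^2/4\le u_{i+1}\le4u_i^2$ for $i\ge1$. So $|u_i|$ increases strictly, and
$$(e/4)^{2^{i-1}}\le|u_i|\le(4e)^{2^{i-1}}. \tag{15}$$

A trapped parameter has $|u_k|\le|\Lambda|t$. By (14) and (15), the endpoint $e=8d$ is not trapped.

The endpoint $e=d/8$ is trapped. Indeed, $\chi_n([-t,t])$ contains the interval of radius $t/(4|\Lambda|)$ around $a$. Inductively for $i<k$, (14) and (15) give $a-\alpha_{in+1}=u_i^2/\Lambda^2=o(t/|\Lambda|)$.

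Choose a trapped parameter that is a limit of non-trapped ones. There $|\alpha_{in}|=t$ for some $1\le i\le k$, and $i=k$ because $|u_i|$ increases. So this parameter is admissible.

*Step 3: estimates.* We have $D_n=2e\le16d$. For $1\le i\le k$, $\Delta_{in}/\Delta_{(i-1)n}=2\vartheta_i'u_i$ with $\vartheta_i'\in[1/2,2]$. Thus $D_{in}\ge(d/8)^i$. Also $D_{in+j}\ge D_{in}D_j/2$ for $i<k$ and $j<n$. Therefore
$$\sum_{\nu<kn}D_\nu^{-s}\le(1+C_0d^{-s})\sum_{j<n}D_j^{-s}.$$

By the inclusions for $\xi^k(K)$, there is $c_*>0$ depending only on $a_*$ and $N$ such that $D_j\ge c_*1.4^j$ for $j<n$, and $D_{kn+j}\ge c_*1.4^jD_{kn}$ for $j\ge0$. As $k\to\infty$, dominated convergence gives $\sum_{j<n}D_j^{-s}\to F_s(a_*)$, while $\sum_{\nu\ge kn}D_\nu^{-s}\to0$. Both limits are uniform in $s\in[1/2,2]$. This proves (i).

If $\iota=1$, then $\Delta_{in}>0$ for $i\le k$. A time $\nu$ with $|\alpha_\nu|\le\eta$ has the form $in+j$, with $0\le i\le k$ and $0\le j<N$. For $j\ge1$, the numbers $\alpha_\nu$ and $\Delta_\nu/\Delta_{in}$ are arbitrarily close to $\alpha_j(a_*)$ and $\Delta_j(a_*)$, once $t$ is small and $k$ is large. So $|\alpha_j(a_*)|\le\eta$, and (P) for $a_*$ gives $\Delta_\nu>0$. This proves (ii).

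If $\iota=-1$, then $\chi_n(0)<a$. So $z=\sqrt{a-\chi_n(0)}$ lies in $\mathcal Z$, with $S(z)=n$ and $z^2\le2e/\Lambda^2$. Hence $|\phi_n'(z)|\le4z|\Lambda|\le16\sqrt d$, which proves (iii). ∎

*Proof of Theorem 2.* Fix $\iota$ and numbers $d_k\ge128$ with $\sum d_k^{-2}<\infty$. Starting from $a_0$, apply Proposition 8 repeatedly with $d=d_k$ and $\epsilon\le2^{-k}$. This gives parameters $a_k$ and increasing times $n_k$.

Take the perturbations so small that $a_k$ converges to some $a\in(1.9,2)$ at which $D_{n_k}\le32d_k$ for all $k$. If $\iota=-1$, require also that the points in (iii) persist at $a$, with weights at least $d_k^{-1/2}/32$. Each of these requirements holds in a neighbourhood of $a_k$.

By (i) and Fatou's lemma, for $s\in[1/2,2]$,
$$F_s(a)<\infty\iff\sum_kd_k^{-s}<\infty .$$
In particular $D_n\to\infty$. So all cycles are repelling, and Theorem 1 applies.

If $\iota=-1$, then $\Sigma\ge\frac1{32}\sum d_k^{-1/2}$.

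If $\iota=1$, then (P) gives in the limit $\Delta_n\ge0$ whenever $|\alpha_n|<\eta$. For $z\in\mathcal Z$ and $S=S(z)$, monotonicity shows that $\Delta_{S-1}$ has the sign of $\alpha_S$. So $\Delta_S=-2\alpha_S\Delta_{S-1}<0$, and $|\alpha_S|\ge\eta$. Thus $Z_j$ is empty for large $j$. By (12), $G<\infty$, and by Proposition 6, $\Sigma<\infty$.

For (a), take $\iota=1$ and $d_k=128k\log^2(k+2)$. For (b), take $\iota=1$ and $d_k=128k$. For (c), take $\iota=-1$ and $d_k=128k^2$. ∎

*Remark.* At the parameter $r\simeq3.6785735$ studied in [5], the critical orbit lands on the fixed point $1-1/r$. Condition (NS) holds, so (1) applies by [10] and (C). An $\epsilon$-neighbourhood of the fixed point thus has mass of order $\epsilon^{1/2}$. The Schröder-type formula of [5, §3.3] would give the exponent $1/\log_2\big((r-2)^2\big)$, which exceeds $1/2$. That formula therefore does not give the invariant density.

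### 6.2. Adding immigration

Consider $y\mapsto\kappa+Ry(1-y)$ with $R\ne0$. As observed in [5], this model is affinely conjugate to one without immigration. Explicitly, $x=R(y-1/2)$ turns it into $a-x^2$, with
$$a=R\kappa+R(R-2)/4.$$
Both $D_n$ and $\Sigma$ are invariant under affine conjugacy. We obtain:

**Corollary.** Theorem 1 holds for the logistic model with immigration whenever $0<a<2$. Each behaviour in Theorem 2 occurs for a model with $\kappa>0$ whose acip is supported in $y>0$.

*Proof.* Only the second assertion needs an argument. Take $a=r(r-2)/4$ from Theorem 2. In the coordinate $x$ we have $1<-\alpha_2<r/2$. Choose $R\in(2|\alpha_2|,r)$, and define $\kappa$ by the relation above. Then $\kappa>0$, and the acip is supported in $y\ge1/2+\alpha_2/R>0$. ∎

## 7. Conclusion

For the logistic model, with or without immigration, the mass of the first peak is regularly varying of index $1/2$ exactly when $D_n\to\infty$. The square-root law holds at all peaks exactly when, in addition, $\Sigma<\infty$. The density is in weak $L^2$ exactly when $\Sigma<\infty$ and $\sum 1/D_n<\infty$. By Theorem 2(a), this last criterion is strictly weaker than (NS). By Theorem 2(c), the exponent $1/2$ in (NS) cannot be raised without a further condition. Our proofs use a single critical point, and we do not treat maps with several humps.
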